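\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Small eigenvalues of large Hankel matrices:\\
a universal law and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalues $\la_{N,0}\le\la_{N,1}\le\cdots$ of the Hankel matrix of order $N+1$ generated by a measure on $[0,\infty)$. For each fixed $k$ we express $\la_{N,k}$ through a Christoffel function at $-1$ and a sum over the zeros of the $N$th orthogonal polynomial, with an error bound that is the same for all measures. We evaluate the result for weights $h\exp[-v]$, where $xv'(x)$ is increasing and of at most polynomial growth, up to the threshold of determinacy and uniformly in $v$. For $\exp[-x^\bt]$ this extends the formula of Chen and Lawrence to every $k$ and proves their conjecture at $\bt=1/2$. It also gives the crossover for $\bt-1/2$ of order $1/\ln N$, and the rate at which the eigenvalues of the infinite matrix vanish as $\bt\uparrow1/2$.
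\end{abstract}

\section{Introduction.}

Hankel matrices enter random matrix theory through their determinants, and the moment problem through their smallest eigenvalues. Let $\mu$ be a positive measure with infinite support and finite moments, and put
\[
\mu_j:=\int x^j\,d\mu(x),\qquad H_N:=(\mu_{i+j})_{0\le i,j\le N}.
\]
We write $\la_{N,0}\le\dots\le\la_{N,N}$ for the eigenvalues of $H_N$.

Szeg\H{o} \cite{Sz} found the behaviour of $\la_{N,0}$ for several classical weights. For $e^{-x}$ on $[0,\infty)$ it is\footnote{We write $a\simeq b$ when $a/b\to1$.}
\begin{equation}\label{laguerre}
\la_{N,0}\simeq2^{7/2}\pi^{3/2}e\,N^{1/4}\exp[-4\sqrt N].
\end{equation}
Widom and Wilf \cite{WW} treated the Szeg\H{o} class on a bounded interval. Chen and Lawrence \cite{CL} generalised \eqref{laguerre} to $\exp[-x^\bt]$, $\bt>1/2$, and a factor $x^\alpha$ was included in \cite{ZECW}. Chen and Lubinsky \cite{CLu} dealt with a class of even exponential weights containing $\exp[-|x|^\ga]$, $\ga>1$. For general measures, Berg, Chen and Ismail \cite{BCI} proved that $\la_{N,0}\to0$ exactly when the Hamburger moment problem is determinate. Berg and Szwarc \cite{BS} showed that the decay can be arbitrarily slow or fast, and bounded the higher eigenvalues from below in the indeterminate case.

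The weight $\exp[-x^\bt]$ is indeterminate for $\bt<1/2$. At the critical point Chen and Lawrence conjectured that
\begin{equation}\label{conj}
\la_{N,0}\simeq8\pi\frac{\sqrt{\ln(4\pi eN)}}{(4\pi eN)^{2/\pi}},\qquad\bt=\tfrac12 .
\end{equation}
This has been tested by large computations \cite{EWC,CSZ}, but we know of no earlier proof.

The usual starting point is the Rayleigh quotient. If a vector is identified with the polynomial $p$ having those coefficients, the Hankel form becomes $\int|p|^2d\mu$ and the Euclidean inner product becomes
\[
\langle p,q\rangle:=\frac1{2\pi}\int_{-\pi}^{\pi}p(-e^{i\theta})\overline{q(-e^{i\theta})}\,d\theta .
\]
So if $e_0,\dots,e_N$ is any basis of the polynomials of degree at most $N$ that is orthonormal in $L^2(\mu)$, the matrix
\begin{equation}\label{K}
K_{jl}:=\langle e_j,e_l\rangle,\qquad0\le j,l\le N,
\end{equation}
has the eigenvalues $1/\la_{N,k}$. In particular
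\begin{equation}\label{trace}
\la_{N,0}\ge1/\tr K .
\end{equation}
In \cite{Sz,CL} the $e_j$ are the orthonormal polynomials $P_j$, and their asymptotics are used to show that \eqref{trace} is sharp. This step was not available in \cite{CL} at $\bt=1/2$. We order the basis by the multiplicity of the zero at $-1$, and not by degree. Then $K$ can be analysed without any asymptotics for the $P_j$.

The plan is as follows. In section 2 we obtain a formula for $\la_{N,k}$ valid for all measures on the half-line (Theorem \ref{T1}). In section 3 we evaluate it for a class of exponential weights (Theorem \ref{T2}). For the weight $\exp[-v]$ the result is
\[
\la_{N,k}\simeq\frac{(2\pi)^{3/2}}{k!}(4S_N)^{k+\frac12}e^{-S_N},\qquad
S_N=4\int_0^N\arsinh\frac1{\sqrt{b(s)}}\,ds,
\]
where $[0,b(s)]$ is the support of the equilibrium measure of mass $s$. Sections 4 and 5 specialise to $v=x^\bt$, and \eqref{conj} is proved in section 5. Section 6 compares the formula with published numerical values.

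\section{An arbitrary measure on $[0,\infty)$.}

Let $\mu$ be supported in $[0,\infty)$ and let $x_1,\dots,x_N>0$ be the zeros of $P_N$. Define
\begin{align}
V_N&:=\sum_{i=1}^N\tau(x_i),\qquad\tau(x):=\frac{x}{(1+x)^2}\le\frac14,\\
\La_{N,j}&:=\min\Big\{\int|p|^2(1+x)^{2j}d\mu:\ \deg p\le N-j,\ p(-1)=1\Big\}.\label{Lambda}
\end{align}
When the coefficients of $P_N(-z)/P_N(-1)$ are read as a probability distribution, $V_N$ is its variance. The use of real zeros to obtain Gaussian behaviour for such a distribution is Harper's method \cite{Ha}.

Let $Q_j$ be the orthogonal polynomial of degree $N-j$ for $(1+x)^{2j+1}d\mu$, normalised by $Q_j(-1)=1$. In $L^2((1+x)^{2j}d\mu)$ it is orthogonal to every polynomial of degree at most $N-j$ that vanishes at $-1$. Hence it attains the minimum in \eqref{Lambda}, and
\[
f_j:=(1+x)^jQ_j,\qquad e_j:=\La_{N,j}^{-1/2}f_j,\qquad0\le j\le N,
\]
defines an orthonormal basis $\{e_j\}$. We use this basis in \eqref{K}. The key fact is a bound on the reproducing kernel $\cK(x,x'):=\sum_{n\le N}P_n(x)P_n(x')$ that does not depend on $\mu$.

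\begin{lem}\label{L1}
Let $y_1,\dots,y_N>0$ be the zeros of $Q_0$. There are $\nu_i>0$ with $\sum\nu_i\le1$ such that
\begin{equation}\label{kernel}
\cK(x,x')=\frac{Q_0(x)Q_0(x')}{\La_{N,0}}\Big[1+\sum_{i=1}^N\nu_i\frac{y_i(1+x)(1+x')}{(y_i-x)(y_i-x')}\Big].
\end{equation}
\end{lem}

\begin{proof}
Consider $Q_0$ and the $N$ polynomials $(1+x)Q_0(x)/(y_i-x)$. The product of any two different ones is $(1+x)Q_0$ times a polynomial of degree $N-1$, so they are orthogonal in $L^2(\mu)$. Expanding $\cK$ in this basis gives \eqref{kernel} with $\nu_i>0$. All zeros of $Q_0$ and of the $P_n$ are positive, so for $x<0$ both $\cK(x,0)$ and $Q_0(x)Q_0(0)$ are positive. The bracket is therefore positive when $x'=0$, $x<0$. It tends to $1-\sum\nu_i$ as $x\to-\infty$.
\end{proof}

Now fix $k$ and write $V=V_N$. In the rest of this section all implied constants depend on $k$ alone, and $V$ is taken large in terms of $k$. In particular $N\ge4V>k$.

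\begin{lem}\label{L2}
For $0\le j\le k$ the number $\La_{N,j}V^{j+1/2}K_{jj}$ lies between two positive constants, and
\begin{align}
&\det(K_{jl})_{0\le j,l\le k}=\big(1+O(V^{-1})\big)\prod_{j=0}^k\frac{j!}{\sqrt{2\pi}\,(2V)^{j+1/2}\La_{N,j}},\label{minor}\\
&\sum_{l=j+1}^NK_{ll}=O(K_{jj}/V).\label{tail}
\end{align}
\end{lem}

\begin{proof}
Zeros of orthogonal polynomials interlace when the degree is lowered by one, and also when the measure is multiplied by $1+x$ \cite[Ch.~I, \S\S5, 7]{Chi}. Let $\delta_j(y)$ be the number of zeros of $Q_j$ in $[0,y]$ minus the number of zeros of $P_N$ there. Then $|\delta_j|\le3j+1$. Since $\tau$ has bounded variation, the sum of $\tau$ over the zeros of $Q_j$ is $V+O(1)$.

Put $x=-e^{i\theta}$ and $\sigma=\sin(\theta/2)$. For $y>0$,
\begin{equation}\label{circle}
|1+x|^2=4\sigma^2,\qquad|y-x|^2=(1+y)^2\big(1-4\tau(y)\sigma^2\big).
\end{equation}
Hence $|f_j(x)|^2=O(e^{-4V\sigma^2})$, and the range $1\le|\theta|\le\pi$ contributes an exponentially small amount to $\langle f_j,f_l\rangle$. For $|\theta|\le1$ let $\chi(\theta)=P_N(x)/P_N(-1)$. By \eqref{circle} we have $|\chi|^2\le e^{-4V\sigma^2}$ and $\ln|\chi|^2=-V\theta^2+O(V\theta^4)$, so
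\[
|\chi|^2=e^{-V\theta^2}+O\big(V\theta^4e^{-V\theta^2/2}\big).
\]
Integration by parts gives
\[
\ln\frac{Q_j(x)}{\chi(\theta)}=(e^{i\theta}-1)\int_0^\infty\frac{\delta_j(y)\,dy}{(y+1)(y+e^{i\theta})}.
\]
Thus $i^jf_j(x)=\theta^j\chi(\theta)(1+i\alpha_j\theta+O(\theta^2))$ with real $\alpha_j=O(1)$. Substituting $\theta=s/\sqrt V$ we find, for $j,l\le k$,
\[
\sqrt{4\pi V}\,V^{\frac{j+l}2}\langle i^jf_j,i^lf_l\rangle
=m_{j+l}+\frac{i(\alpha_j-\alpha_l)}{\sqrt V}\,m_{j+l+1}+O(V^{-1}),
\]
where $m_r=\pi^{-1/2}\int_{\mathbb R}s^re^{-s^2}ds$. The case $j=l$ is the first assertion. The leading matrix on the right is symmetric and the next is antisymmetric, so the determinant has no term of order $V^{-1/2}$. The norms of the monic Hermite polynomials give $\det(m_{j+l})=\prod_{j\le k}2^{-j}j!$, and \eqref{minor} follows.

Finally, $\sum_{l\ge j}|e_l(x)|^2$ is $|1+x|^{2j}$ times the reproducing kernel of degree $N-j$ for $(1+x)^{2j}d\mu$, taken at $(x,\bar x)$. Apply Lemma \ref{L1} to that measure, so that the $y_i$ are now the zeros of $Q_j$. By \eqref{circle},
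\begin{align*}
\La_{N,j}\sum_{l>j}|e_l(x)|^2&=(4\sigma^2)^{j+1}\sum_i\nu_i\tau(y_i)\prod_{r\ne i}\big(1-4\tau(y_r)\sigma^2\big)\\
&=O\big(\sigma^{2j+2}e^{-4V\sigma^2}\big).
\end{align*}
The integral of this over the circle is $O(V^{-j-3/2})$, which proves \eqref{tail}.
\end{proof}

\begin{thm}\label{T1}
For every $k\ge0$ there is a constant $c_k$ with the following property. For every measure on $[0,\infty)$ with infinite support and finite moments, and every $N$ with $V_N\ge c_k$,
\begin{equation}\label{universal}
\la_{N,k}=\frac{\sqrt{2\pi}}{k!}\,(2V_N)^{k+\frac12}\,\La_{N,k}\,(1+\eta),\qquad|\eta|\le\frac{c_k}{V_N}.
\end{equation}
Moreover $\la_{N,0}\tr H_N^{-1}=1+O(1/V_N)$, with an absolute constant, when $V_N\ge c_0$.
\end{thm}

\begin{proof}
The product of the $k+1$ largest eigenvalues of $K$ is at least the minor \eqref{minor}, by interlacing. It is at most the $(k+1)$th elementary symmetric function of the eigenvalues, which is the sum of all principal minors of order $k+1$.

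Put $T_j=\sum_{l\ge j}K_{ll}$. Any other such minor has indices $l_0<\dots<l_k$ with $l_j\ge j$ and $l_k\ge k+1$. By Hadamard's inequality and \eqref{tail}, these minors add up to at most
\[
T_0\cdots T_{k-1}T_{k+1}=O\big(V^{-1}K_{00}\cdots K_{kk}\big).
\]
By Lemma \ref{L2} this is $O(V^{-1})$ times the minor \eqref{minor}. So $(\la_{N,0}\cdots\la_{N,k})^{-1}$ is also given by the right side of \eqref{minor}. Dividing the formula for $k-1$ by that for $k$ gives \eqref{universal}. The last assertion follows from $K_{00}\le1/\la_{N,0}\le T_0$ and \eqref{tail}.
\end{proof}

The condition $V_N\to\infty$ is mild. Suppose that $\mu$ is the only measure on $[0,\infty)$ with its moments. The Gauss quadrature measures then converge weakly to $\mu$, so each neighbourhood of a point of the support contains a zero of $P_N$ for all large $N$. Hence
\[
\liminf_{N\to\infty}V_N\ge\sum_{x\in\operatorname{supp}\mu}\tau(x).
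\]
The sum is infinite if the support has a limit point in $(0,\infty)$. In particular, \emph{for every determinate weight function on the half-line, \eqref{universal} is an asymptotic formula and the bound \eqref{trace} is asymptotically sharp.}

\section{The weight $w(x)=h(x)\exp[-v(x)]$, $x\in[0,\infty)$.}

For $A\ge1$ let $\cV_A$ be the class of $v\in C[0,\infty)\cap C^1(0,\infty)$ such that $v(0)=0$, $xv'(x)$ increases strictly from $0$ to $\infty$, and $v(x)\le A(1+x)^A$. We call $h\ge0$ \emph{admissible} if $h$ and $x^{-1/2}\ln h$ are integrable on bounded intervals and $|\ln h(x)|=O(\ln x)$ as $x\to\infty$. We fix $A$ and an admissible $h$, and take $d\mu=w\,dx$.

Let $b(s)$, the Mhaskar--Rakhmanov--Saff number, be the inverse of the increasing function
\[
n(b):=\frac1{2\pi}\int_0^b\frac{xv'(x)\,dx}{\sqrt{x(b-x)}}.
\]
The Green function of the complement of $[0,b]$ with pole at infinity is $g_b(z)=2\re\arsinh\sqrt{-z/b}$. For $x\ge b$ it equals $2\arcosh\sqrt{x/b}$. As in \cite{BR} we superpose these functions, and set
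\begin{equation}\label{S}
v_N(z):=2\int_0^Ng_{b(s)}(z)\,ds,\qquad S_N:=v_N(-1).
\end{equation}
Integrating by parts and then inserting the definition of $n$, we have for $x>0$
\begin{align*}
v_\infty(x)&=2\int_0^x\frac{n(u)\sqrt x}{u\sqrt{x-u}}\,du\\
&=\frac1\pi\int_0^x\sqrt{xy}\,v'(y)\int_y^x\frac{du}{u\sqrt{(x-u)(u-y)}}\,dy=v(x).
\end{align*}
Therefore
\begin{equation}\label{vN}
v_N=v\ \text{ on }[0,b(N)],\qquad v_N\le v\ \text{ on }[0,\infty).
\end{equation}
Since $g_b(1)\ge\ln^+(1/b)$, we also get $2\int_0^\infty\ln^+(1/b(s))\,ds\le v(1)$. Together with $g_b(z)\le\ln(4+4|z|)+\ln^+(1/b)$ and the monotonicity of $xv'$, this gives for real $J>0$
\begin{equation}\label{apriori}
\begin{split}
&b(\tfrac12)\ge e^{-v(1)},\qquad2n(b)\le bv'(b)\le v(eb),\\
&v_J(z)\le2J\ln(4+4|z|)+v(1).
\end{split}
\end{equation}
In particular $b(s)\to\infty$ as $s\to\infty$, uniformly on $\cV_A$.

The harmonic measure of $[0,\infty)$ at $-1$ and the corresponding geometric mean are
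\[
d\omega=\omega'(x)\,dx:=\frac{dx}{\pi\sqrt x\,(1+x)},\qquad\cG(h):=\exp\int\ln h\,d\omega .
\]
Poisson's formula in the variable $\ze=\sqrt{-z}$, $\re\ze>0$, gives
\begin{equation}\label{means}
\cG(x)=1,\qquad\cG(1+x)=4,\qquad\cG(1/\omega')=4\pi,\qquad\int v_N\,d\omega=S_N .
\end{equation}

From now on in this section, \emph{limits are taken along an arbitrary sequence of pairs $(v,N)$ with $v\in\cV_A$ and $S_N\to\infty$}. This is equivalent to uniformity in $v$, and we may pass to subsequences when proving a limit. By \eqref{apriori}, $N\to\infty$ and $b(N)\to\infty$.

Our aim is to find $\La_{N,0}$. For fixed weights of sufficient regularity, strong asymptotics of the orthogonal polynomials are known \cite{KM,LL}, and \cite{KM} covers $\exp[-|x|^\ga]$ for all $\ga>0$. We need uniformity across the critical point, and give a direct argument. It follows the Bernstein--Szeg\H{o} method of comparison with the reciprocal of a polynomial; see \cite{Lo} for relative asymptotics on the half-line. The polynomial comes from a recurrence with monotone coefficients. The link between such recurrences and integrals like \eqref{S} is known from \cite{KV}, and we estimate the solution with Tur\'an-type quadratic forms; compare \cite{MNT}.

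Put $M=2N$ and $a_j=\sqrt{b(j/2)}$, and define
\begin{equation}\label{rec}
F_{-1}=0,\quad F_0=1,\quad F_j=\frac{2\ze}{a_j}F_{j-1}+F_{j-2},\qquad E:=F_M+F_{M-1}.
\end{equation}
For real $t$ we have $F_j(it)=i^jU_j$, where the $U_j$ are real and
\[
U_j=2\ga_jU_{j-1}-U_{j-2},\qquad\ga_j:=t/a_j .
\]
Let $R_j:=U_j^2+U_{j-1}^2>0$. Then
\[
q(t^2):=|E(it)|^2=R_M
\]
defines a polynomial $q$ of degree $2N$, positive on $[0,\infty)$, with $q(-\ze^2)=E(\ze)E(-\ze)$.

\begin{lem}\label{L3}
The function $W:=q\exp[-v_N]$ satisfies
\begin{equation}\label{W}
|\ln W(x)|\le c\ln(2+x),\qquad x\ge0,
\end{equation}
with $c$ depending only on $A$. Along a subsequence, $W$ converges pointwise to a function $W_*$.
\end{lem}

\begin{proof}
Let $t=\sqrt x>0$, so that $\ga_j$ decreases. Let $m$ be $4$ plus the number of $j$ with $\ga_j\ge1/2$. Then $m\le4+2n(4x)$, so $\ln m=O(\ln(2+x))$ by \eqref{apriori}. Put $z_j=\exp[-\frac12g_{b(j/2)}(x)]$ and $Z=z_1\cdots z_M$. Comparing the monotone integral \eqref{S} with its sum gives $0\le v_N(x)+2\ln Z\le v_{1/2}(x)$. Thus \eqref{W} will follow from
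\begin{equation}\label{goal}
\ln(Z^2R_M)=O(\ln m).
\end{equation}
Put $\ga_*=1-m^{-2}$. Let $j_1$ and $j_2$ be the numbers of indices $1\le j\le M$ with $\ga_j\ge1$ and with $\ga_j\ge\ga_*$ respectively. Then $j_1\le j_2<m$. We treat three ranges in turn.

(i) For $j\le j_1$ the $z_j\le1$ increase and $2\ga_j=z_j+1/z_j$. With $z_0=0$, the numbers $u_j=z_1\cdots z_jU_j$ satisfy
\begin{align*}
u_j-u_{j-1}&=z_j(z_ju_{j-1}-z_{j-1}u_{j-2}),\\
u_j-z_j^2u_{j-1}&=u_{j-1}-z_jz_{j-1}u_{j-2},
\end{align*}
and $u_{-1}=0$, $u_0=1$. By induction the first relation gives $u_j\ge u_{j-1}$. The second then shows that $u_j-z_j^2u_{j-1}$ does not increase, so it is at most $1$. Hence $1\le u_j\le j+1$ and $0\le U_{j-1}\le U_j$. As $z_j=1$ for $j>j_1$, we obtain $1\le Z^2R_{j_1}\le2m^2$.

(ii) For $0\le\ga<1$ consider the norm given by
\[
\|(u,u')\|_\ga^2:=u^2-2\ga uu'+u'^2=\tfrac{1-\ga}2(u+u')^2+\tfrac{1+\ga}2(u-u')^2 .
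\]
The map $(u,u')\mapsto(2\ga u-u',u)$ preserves it. Write $X_j=(U_j,U_{j-1})$. For $j_1<j\le j_2$, the vector $X_j$ is the image of $X_{j-1}$ under this map with $\ga=\ga_*$, plus $(2(\ga_j-\ga_*)U_{j-1},0)$. Since $\|X_{j-1}\|_{\ga_*}^2\ge(1-\ga_*^2)U_{j-1}^2\ge m^{-2}U_{j-1}^2$, each step changes the norm by a factor between $1-2/m$ and $1+2/m$. There are fewer than $m$ steps, and $m^{-2}R_j\le\|X_j\|_{\ga_*}^2\le2R_j$. So $\ln(R_{j_2}/R_{j_1})=O(\ln m)$.

(iii) Let $J<M$ with $\ga_{J+1}<1$, and set $\ga_{M+1}:=0$. For fixed $X$, the ratio $\|X\|_\ga^2/(1-\ga)$ increases with $\ga$, and $\|X\|_\ga^2/(1+\ga)$ decreases. By the invariance in (ii), for $J\le j\le M$ the quantity $\|X_j\|_{\ga_{j+1}}^2/(1-\ga_{j+1})$ decreases with $j$, and $\|X_j\|_{\ga_{j+1}}^2/(1+\ga_{j+1})$ increases. Both end at $R_M$, whence
\begin{equation}\label{turan}
\Big|\ln\frac{R_M}{R_J}\Big|\le\ln\frac{1+\ga_{J+1}}{1-\ga_{J+1}} .
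\end{equation}
If $j_2<M$ we take $J=j_2$, and \eqref{goal} is proved.

For the last assertion choose a subsequence along which each $1/a_j$ converges and, by Helly's theorem, $v$ converges pointwise. For fixed $x$ and $J$, $R_J$ then has a positive limit. The right side of \eqref{turan} tends to $0$ as $J\to\infty$, uniformly on $\cV_A$. So $q(x)$ converges, and by \eqref{vN} so does $W(x)$.
\end{proof}

If $\re\ze>0$ then $\re(F_j/F_{j-1})>0$, by induction. Thus $E$ has no zeros in $\re\ze\ge0$, and
\[
B(\ze):=E(-\ze)/E(\ze)
\]
is a Blaschke product for the right half-plane. Its zeros correspond under $z=-\ze^2$ to those of $q$. Along the subsequence of Lemma \ref{L3}, Poisson's formula, \eqref{means} and dominated convergence give
\begin{equation}\label{E1}
E(1)^2=\cG(q)=e^{S_N}\cG(W)\simeq e^{S_N}\cG(W_*).
\end{equation}

\begin{lem}\label{L4}
$B\to0$ locally uniformly in $\re\ze>0$.
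\end{lem}

\begin{proof}
Fix a real $\ze\ge1$. Put $d_j=2\ze/a_j$ for $j\le M$, and extend the recurrence by one step with $d_{M+1}=0$. Then $\Delta_j:=F_jF_{j-2}-F_{j-1}^2$ satisfies
\[
\Delta_1=-1,\qquad\Delta_{j+1}=-\Delta_j-(d_j-d_{j+1})F_jF_{j-1},\qquad\Delta_{M+1}=-BE^2 .
\]
The products $F_jF_{j-1}$ increase and are at most $E^2$. Hence for $J<M$
\[
|B(\ze)|\le\frac{1+d_1F_JF_{J-1}}{E(\ze)^2}+d_{J+1}.
\]
For fixed $J$ the numerator is bounded, by \eqref{apriori}, while $E(\ze)\ge E(1)\to\infty$. Also $d_{J+1}$ is uniformly small for large $J$. So $B(\ze)\to0$, and Vitali's theorem completes the proof.
\end{proof}

We use three classical facts on the unit circle; see \cite{Ga}.
\begin{itemize}
\item[(a)] If uniformly bounded analytic functions tend to $0$ in the disc, their boundary values tend to $0$ weak-$*$ in $L^\infty$. The same holds in a half-plane.
\item[(b)] (Szeg\H{o}) If $\varrho\ge0$ and $\ln\varrho$ are integrable, the infimum of $\int|T|^2\varrho\,\frac{d\theta}{2\pi}$ over polynomials with $T(0)=1$ is $\exp\int\ln\varrho\,\frac{d\theta}{2\pi}$.
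\item[(c)] (Kolmogorov) If functions converge in $L^1$, their conjugate functions converge in measure.
\end{itemize}

\begin{lem}\label{L5}
$\La_{N,0}\simeq8\pi\,\cG(h)\,e^{-S_N}$.
\end{lem}

\begin{proof}
We work along the subsequence of Lemma \ref{L3}. Put $\rho=W_*h/\omega'$, so that $\cG(\rho)=4\pi\cG(h)\cG(W_*)$. The variable $s=(1-\ze)/(1+\ze)$ ranges over the unit disc, and $y(s):=-\ze^2$ carries normalised arc length to $\omega$.

\emph{Upper bound.} Choose an integer $\ell\ge1$ such that $(2+x)^{c-\ell}h(x)$ is integrable, with $c$ as in \eqref{W}. Let $T$ be a fixed real polynomial with $T(0)=1$, and put
\[
f(\ze):=(1+s)^\ell T(s)=\frac{P(\ze)}{(1+\ze)^d},\qquad\deg P\le d-\ell .
\]
We look for a real polynomial $r$ of degree less than $d$ such that, with $\tilde f=f+r(\ze)/(1-\ze^2)^d$, the even function
\[
\Phi(\ze):=E(\ze)\tilde f(\ze)+E(-\ze)\tilde f(-\ze)
\]
has no poles. Now
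\begin{equation}\label{Phi}
\frac{\Phi(\ze)}{E(\ze)}=f(\ze)+\frac{r(\ze)+B(\ze)\big[r(-\ze)+(1+\ze)^dP(-\ze)\big]}{(1-\ze^2)^d},
\end{equation}
so we need the last numerator to vanish to order $d$ at $\ze=1$. This is a system of $d$ real linear equations for the Taylor coefficients of $r$ at $1$. By Lemma \ref{L4} its matrix tends to the identity and its right side to zero. It is therefore eventually solvable, with $r\to0$.

Then $\Phi(\ze)=p(-\ze^2)$ for a real polynomial $p$ of degree at most $N$. By \eqref{Phi}, $\Phi/E\to f$ uniformly on $|\ze-1|=1/2$, so $p(-1)/E(1)\to f(1)=1$. At $\ze=i\sqrt x$ we have
\[
p(x)^2=q(x)\big(2|\tilde f|^2+2\re(\bar B\tilde f^2)\big).
\]
Here $f=O((1+x)^{-\ell/2})$ and $\tilde f-f=o(1)(1+x)^{-\ell/2}$, uniformly in $x$. Also $qw\le Wh$ by \eqref{vN}. By dominated convergence $\tilde f^2Wh\to f^2W_*h$ in $L^1(dx)$, and by (a) the term containing $B$ contributes $o(1)$. Thus
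\[
\limsup E(1)^2\La_{N,0}\le\limsup\int p^2w\,dx\le2\int|f|^2\rho\,d\omega .
\]
Apply (b) to $\varrho=|1+s|^{2\ell}\rho(y(s))$. This is even in $\theta$, so real $T$ suffice, and its geometric mean is $\cG(\rho)$. With \eqref{E1} we get $\limsup e^{S_N}\La_{N,0}\le8\pi\cG(h)$.

\emph{Lower bound.} Let $b=b(N)$. The function
\[
\psi(s):=\frac{by}{b+1+y},\qquad y=y(s),
\]
maps the disc conformally onto $\Omega=\overline{\mathbb C}\setminus[0,b]$, with $\psi(0)=-1$. For a real polynomial $p$ of degree at most $N$ with $p(-1)=1$, \eqref{vN} gives
\[
\int_0^bp^2w\,dx=\int\frac{p(\psi)^2}{q(\psi)}\,\rho_b\,\frac{d\theta}{2\pi},\qquad
\rho_b:=\frac{(Wh)(\psi)}{\omega'(y)}\,\frac{b(b+1)}{(b+1+y)^2}.
\]

We claim that $\ln\rho_b\to\ln\rho(y)$ and $\ln W(\psi)\to\ln W_*(y)$ in $L^1(d\theta)$. For $y\ge R$ and $b\ge R+1$ we have $R/2\le\psi\le y$. If $R$ is large, all these logarithms are $O(\ln y)$ there, so this range contributes uniformly little. On $[0,R]$ the maps $y\mapsto\psi$ fix $0$ and tend to the identity in $C^1$. Composition with them is uniformly bounded on $L^1([0,R],y^{-1/2}dy)$, and tends strongly to the identity because continuous functions are dense. In that space $\ln W\to\ln W_*$, and $\ln h$ is a fixed element. The claim follows.

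Let $D_1,D_2$ be the outer functions, positive at $0$, with $|D_1|^2=\rho_b$ and $|D_2|^2=q(\psi)$ on the circle. Let $\kappa$ be the real Blaschke factor vanishing at the pole of $\psi$, so that $|\kappa|=\exp[-g_b(\psi)]$. Then
\[
q(\psi)\kappa^{2N}=ID_2^2,
\]
where $I$ is a finite Blaschke product whose zeros correspond to those of $q$. Both $-\ln|I(s)|$ and $-\ln|B(\sqrt{-\psi(s)})|$ are sums of Green functions with poles at the zeros of $q$. The first is for $\Omega$ and the second for the smaller domain $\mathbb C\setminus[0,\infty)$. Hence $|I(s)|\le|B(\sqrt{-\psi(s)})|$ when $\psi(s)$ lies in the smaller domain. Since $\psi(s)\to y(s)$, Lemma \ref{L4} shows that $I\to0$ in the disc. By the claim and (c), the unimodular functions $D_1/\bar D_1$ converge in measure, and so in $L^1$. By (a), therefore,
\[
\int\Theta\,\frac{d\theta}{2\pi}\to0,\qquad\Theta:=ID_1/\bar D_1 .
\]

The function $u=p(\psi)\kappa^ND_1/D_2$ lies in $H^2$, its value $u(0)$ is real, and $\|u\|_2^2=\int_0^bp^2w\,dx$. On the circle $p(\psi)$ is real and $\kappa^{2N}\bar D_2/D_2=I$, so $\bar u=\bar\Theta u$. Thus $2u(0)=\int u(1+\bar\Theta)\frac{d\theta}{2\pi}$, and Schwarz's inequality gives
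\[
\int_0^\infty p^2w\,dx\ge\|u\|_2^2\ge(2-o(1))\,u(0)^2,
\]
uniformly in $p$. It remains to evaluate $u(0)$. We have $D_1(0)^2\to\cG(\rho)$. The function $v_N-2Ng_b$ is bounded and harmonic in $\Omega$ with boundary values $v_N$, so
\[
\ln\frac{D_2(0)^2}{\kappa(0)^{2N}}=\int(\ln W+v_N)(\psi)\,\frac{d\theta}{2\pi}+2Ng_b(-1)=\ln\cG(W_*)+S_N+o(1).
\]
Hence $u(0)^2\simeq4\pi\cG(h)e^{-S_N}$, as required.
\end{proof}

\begin{thm}\label{T2}
Fix $A\ge1$, $k\ge0$ and an admissible $h$. For the weight $h\exp[-v]$,
\begin{equation}\label{main}
\la_{N,k}\simeq\frac{(2\pi)^{3/2}}{k!}\,\cG(h)\,(4S_N)^{k+\frac12}\,e^{-S_N}\qquad\text{as }S_N\to\infty,
\end{equation}
uniformly for $v\in\cV_A$.
\end{thm}

\begin{proof}
Apply Lemma \ref{L5} with $(1+x)^{2k}h$ and $N-k$ in place of $h$ and $N$. Since $0\le S_N-S_{N-k}\le4k\,b(N-k)^{-1/2}\to0$, we get from \eqref{means}
\begin{equation}\label{Lk}
\La_{N,k}\simeq8\pi\,16^k\,\cG(h)\,e^{-S_N}.
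\end{equation}

To find $V_N$, fix $r\in[1,2]$ and apply Lemma \ref{L5} to $w(rx)$, with a larger $A$. This replaces $b(s)$ by $b(s)/r$. Since $1/\cK(-r,-r)$ is the minimum of $\int p^2w\,dx$ under $p(-r)=1$, we obtain
\[
\ln\cK(-r,-r)=v_N(-r)+O(1).
\]
Also $v_N(-r)/S_N\to\sqrt r$. Indeed $g_b(-r)/g_b(-1)\to\sqrt r$ as $b\to\infty$, and by \eqref{apriori} a bounded range of $s$ contributes $O(1)$ to \eqref{S}. At $x=x'=-r$ the bracket in \eqref{kernel} lies between $1$ and $2$. So the function
\[
L(r):=\ln Q_0(-r)=\sum_{i=1}^N\ln\Big(1+\frac{r-1}{1+y_i}\Big)
\]
satisfies $L(r)/S_N\to(\sqrt r-1)/2$ on $[1,2]$. As $\sum(1+y_i)^{-1}\le L(2)/\ln2$, the functions $L/S_N$ are locally bounded in the complex disc $|r-1|<1$. By Vitali's theorem their derivatives at $1$ converge. Finally $L'(1)+L''(1)=\sum\tau(y_i)=V_N+O(1)$, so
\begin{equation}\label{VS}
V_N\simeq S_N/8 .
\end{equation}
Substituting \eqref{Lk} and \eqref{VS} in Theorem \ref{T1} gives \eqref{main}.
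\end{proof}

For a fixed $v$, \eqref{means} shows that $S_N\to\infty$ precisely when
\[
\int_0^\infty\frac{v(x)\,dx}{\sqrt x\,(1+x)}=\infty .
\]
Otherwise the moment problem is indeterminate by Krein's criterion \cite{Ak}. So Theorem \ref{T2} covers every determinate weight in our class. It does not cover $v$ of faster than polynomial growth, although Theorem \ref{T1} still applies to those.

\section{$\bt>\frac12$.}

We now take $w(x)=x^\alpha\exp[-x^\bt]$ with fixed $\alpha>-1$. The factor $x^\alpha$ is admissible, $\cG(x^\alpha)=1$, and $x^\bt\in\cV_A$ for $0<\bt\le A$. We have
\[
b=b(N)=CN^{1/\bt},\qquad C^\bt=\frac{2\sqrt\pi\,\Gamma(\bt)}{\Gamma(\bt+\frac12)},
\]
and integration by parts in \eqref{S} gives, for every $\bt>0$,
\begin{equation}\label{Sbeta}
S_N=4N\arsinh\frac1{\sqrt b}+\frac2{C^\bt}\int_0^b\frac{u^{\bt-1}\,du}{\sqrt{1+u}} .
\end{equation}
For $\bt<1/2$ the beta integral gives $S_\infty=\sec\pi\bt$. Expanding the $\arsinh$ in the integral \eqref{S} for $S_\infty-S_N$, we find for $b>1$
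\begin{equation}\label{series}
S_N=\sec\pi\bt+\frac{8\bt N}{\sqrt b}\sum_{r=0}^\infty\binom{-1/2}{r}\frac{b^{-r}}{(2r+1)(2\bt-2r-1)} .
\end{equation}
By analytic continuation in $\bt$, with $b$ fixed and $N=b^\bt/C^\bt$, this holds for all $\bt>0$ other than $\frac12,\frac32,\dots$. Formula \eqref{Sbeta} needs no such exception, and with Theorem \ref{T2} it gives the following.

\begin{cor}
For fixed $\bt>1/2$ and $k\ge0$, as $N\to\infty$,
\[
\la_{N,k}\simeq\frac{(2\pi)^{3/2}}{k!}\left[\frac{32\bt\,N^{1-\frac1{2\bt}}}{(2\bt-1)\sqrt C}\right]^{k+\frac12}e^{-S_N}.
\]
\end{cor}

The case $k=0$ is the one treated in \cite{CL,ZECW}. For $\bt=1$ we have $C=4$ and $S_N=4\sqrt N-1+o(1)$, which returns \eqref{laguerre}.

\section{$\bt=\frac12$ and its neighbourhood.}

At the critical point $b=4\pi^2N^2$, and \eqref{Sbeta} becomes
\[
S_N=4N\arsinh\frac1{2\pi N}+\frac2\pi\arsinh(2\pi N)=\frac2\pi\ln(4\pi eN)+O(N^{-2}).
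\]

\begin{cor}
For the weight $x^\alpha\exp[-\sqrt x]$ and fixed $k\ge0$, as $N\to\infty$,
\begin{equation}\label{critical}
\la_{N,k}\simeq\frac{8\pi}{k!}\Big(\frac8\pi\Big)^k\,\frac{[\ln(4\pi eN)]^{k+\frac12}}{(4\pi eN)^{2/\pi}} .
\end{equation}
In particular the conjecture \eqref{conj} is true.
\end{cor}

This also settles the critical weight $\exp[-|x|]$ on the whole line. On separating even and odd indices, its Hankel matrix becomes the direct sum of the matrix $H_{\lfloor N/2\rfloor}$ for $x^{-1/2}\exp[-\sqrt x]$ and the matrix $H_{\lfloor(N-1)/2\rfloor}$ for $x^{1/2}\exp[-\sqrt x]$. So both $\la_{N,2k}$ and $\la_{N,2k+1}$ are given by \eqref{critical} with $N/2$ in place of $N$.

Since Theorem \ref{T2} is uniform, we may also let $\bt$ vary. Put $\ep=1-1/(2\bt)$. As $\ep\to0$,
\[
\sec\pi\bt=-\frac2{\pi\ep}+\frac2\pi+O(\ep),\qquad\sqrt C=2\pi(4\pi)^{-\ep}\big(1+O(\ep^2)\big).
\]
In \eqref{series} the term $r=0$ is $4N^\ep/(\ep\sqrt C)$, and the later terms add up to $O(N^\ep/b)$. This gives the crossover between the two phases.

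\begin{cor}
Let $N\to\infty$ and $\bt\to1/2$ with $\ep\ln N$ bounded above. Then for the weight $x^\alpha\exp[-x^\bt]$, formula \eqref{main} holds with $\cG(h)=1$ and
\[
S_N=\frac2\pi\Big[1+\frac{(4\pi N)^\ep-1}{\ep}\Big]+o(1),
\]
where the fraction is read as $\ln(4\pi N)$ if $\ep=0$.
\end{cor}

For $\bt<1/2$ the eigenvalues $\la_{N,k}$ decrease with $N$ to positive limits $\la_{\infty,k}$ \cite{BCI,BS}, while $S_N$ increases to $\sec\pi\bt$. The relative error in \eqref{main} is below any given tolerance once $S_N$ exceeds a threshold independent of $\bt$. We may therefore let $N\to\infty$ first.

\begin{cor}
For the weight $x^\alpha\exp[-x^\bt]$ and fixed $k\ge0$, as $\bt\uparrow1/2$,
\[
\la_{\infty,k}\simeq\frac{(2\pi)^{3/2}}{k!}\,(4\sec\pi\bt)^{k+\frac12}\exp[-\sec\pi\bt].
\]
\end{cor}

Thus at the phase transition identified in \cite{CL}, the smallest eigenvalue of the infinite matrix vanishes faster than any power of $\frac12-\bt$.

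\section{Numerical results.}

As a check on the constants, Table 1 compares \eqref{main}, with $S_N$ from \eqref{Sbeta}, against eigenvalues computed by Chen and Lawrence \cite[Table 1]{CL}. The discrepancy is between about $2$ and $6$ per cent, and decreases with $N$ in each case. At $\bt=1/2$, \eqref{VS} gives $V_N\simeq(\ln N)/(4\pi)$, so the error bound of Theorem \ref{T1} is only $O(1/\ln N)$. This is consistent with the slow convergence reported in \cite{EWC,CSZ}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$\bt$&$N$&Computed in \cite{CL}&Formula \eqref{main}\\ \hline
$1$&100&$2.11\times10^{-15}$&$2.23\times10^{-15}$\\
&300&$5.52\times10^{-28}$&$5.71\times10^{-28}$\\ \hline
$3/2$&100&$6.24\times10^{-36}$&$6.50\times10^{-36}$\\
&300&$4.60\times10^{-77}$&$4.71\times10^{-77}$\\ \hline
$2$&100&$3.89\times10^{-54}$&$4.02\times10^{-54}$\\
&300&$9.56\times10^{-127}$&$9.76\times10^{-127}$\\ \hline
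\end{tabular}
\caption{The eigenvalue $\la_{N,0}$ for the weight $\exp[-x^\bt]$.}
\end{table}

\end{document}
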